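\documentclass[aps,prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ecor}{\epsilon_{\mathrm{cor}}}
\newcommand{\stmt}[1]{\smallskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\smallskip}

\begin{document}

\title{Universality of nonlinear boxes and the preparation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalcanti, Menicucci, and Pienaar showed that a verifiable nonlinear evolution can avoid superluminal signaling only if some equivalence classes of quantum preparations split. They left open the form of the new classes and the fate of quantum cryptography. We address both questions for theories whose verifying preparations are closed under coherent control and spacelike operations. Any nonlinear box verifiable with finite precision, however weak or noisy, can be used to read out the density matrix of a single system with arbitrarily small disturbance. We give the exact condition for this and a construction whose cost is optimal for parallel use in the worst case. It follows that every quantum state splits into a continuum of perfectly distinguishable classes. Finally, up to the correctness error, a key distribution protocol withstands later attack by such boxes if and only if it is secure in ordinary quantum theory after publication of all data that the boxes treat as definite.
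\end{abstract}

\maketitle

\textit{Introduction.}---Whether quantum dynamics stays linear in the presence of gravity is unknown. Nonlinear laws arise in Deutsch's treatment of closed timelike curves (CTCs)~\cite{Deutsch} and remain under study in field theory and semiclassical gravity~\cite{KR,FK}. Applied naively, they permit faster-than-light signals~\cite{Gisin,SBG}. This can be avoided if the nonlinearity responds to a suitably defined local state~\cite{Polchinski,Kent}. The extreme example is Kent's readout device, which prints the local density matrix of a system and leaves the system unchanged~\cite{Kent}.

Cavalcanti, Menicucci, and Pienaar~\cite{CMP} identified the price of every such escape. If a nonlinear box is verifiable and does not signal, then certain remote preparations must be inequivalent to the preparations of the same states that verify the box. The theory therefore needs a finer representation of preparations, and a rule saying which ones are verifying. Their argument for this \textit{preparation problem} shows that a split exists. It does not say which states split, how far, or into what. It also leaves the security of quantum cryptography undecided.

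More is known for particular nonlinearities. Deutsch's CTCs break BB84~\cite{BHW}, clone states, and approximate any continuous map of states~\cite{BWW}. Open timelike curves suffice for cloning~\cite{Yuan}, and some weaker readout devices can be repeated to approximate the full one~\cite{Kent21}. A general result is Mielnik's mobility theorem~\cite{Mielnik}: unitaries together with a nonlinear homeomorphism of pure states can move any two states close to any other two. It does not cover noisy or irreversible maps, or the preservation of entanglement. For general nonlinear dynamics, Fedida and Kent~\cite{FK} showed that mixtures with equal density matrices become statistically inequivalent.

Here we show, under two closure assumptions added to the framework of Ref.~\cite{CMP}, that essentially every nonlinear box is as powerful as Kent's device. From this we obtain the exact operational distance between remote and verifying preparations. We also reduce the security of key distribution against later use of the boxes to a question in linear quantum theory. We first work with one simple box and then extend the construction to the general case.

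\textit{Nonlinear dynamics.}---All systems are finite dimensional, and $D(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. As in Ref.~\cite{CMP}, a box occupies a bounded region of spacetime, and ordinary operational quantum theory applies elsewhere. The box has input $B$ and output $B'$. For each spectator system $R$, the theory specifies a Borel measurable map $F_R$ from states of $RB$ to states of $RB'$. We write $\mathcal N$ for the map with no spectator. The theory also specifies a set of \textit{verifying} preparations, for which the input state $\rho$ yields the output $F_R(\rho)$. This set may depend on the laboratory in which the box is used. Predictions must not depend on how an experiment is divided into preparation, transformation, and measurement.

We suppose that a laboratory can hold any number of copies of the box at mutually spacelike positions, and we assume the following.

(A1) \textit{Control.} Every pure state has a verifying preparation. A preparation stays verifying if we apply a fixed isometry, move subsystems within the laboratory, or ignore a subsystem.

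(A2) \textit{Locality.} A preparation stays verifying for a box if the spectator undergoes operations at spacelike separation from that box, with no outcome selected. These operations may include other boxes.

(A3) \textit{No signaling.} $\Tr_{B'}F_R(\rho)=\rho_R$.

The first two are the additional assumptions. They do not say whether measurement outcomes or random choices yield verifying preparations, which is the main point on which existing models disagree.

A \textit{box circuit} consists of an isometry, one layer of mutually spacelike boxes acting on distinct subsystems, and an ordinary quantum instrument. We allow the circuit to be drawn at random from a family, with probabilities averaged over the draw. No physical coin is needed for estimation tasks: for any prior on the inputs, some fixed member of the family does at least as well as the average.

Our example absorbs a qubit with reduced state $\sigma$ and emits a bit, uncorrelated with everything else, that equals $1$ with probability
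\begin{equation}
h(\sigma)=\tfrac14+\tfrac12\bra1\sigma\ket1^2 .
\label{example}
\end{equation}
This box is noisy and destroys its input. It never increases the distance between two inputs, since $|h(\sigma)-h(\sigma')|\le D(\sigma,\sigma')$.

\textit{Superluminal signaling.}---The assumptions fix the form of any box. The next lemma is the channel analogue of Polchinski's dependence on reduced states~\cite{Polchinski}.

\stmt{Lemma 1.} For each state $\sigma$ of $B$ there is a unique channel $\Lambda_\sigma$, defined on the support of $\sigma$, such that $F_R(\rho)=(\id\otimes\Lambda_{\rho_B})(\rho)$ for all $R$ and $\rho$. Mutually spacelike boxes act on a verifying preparation of $RB_1\cdots B_n$ as
\begin{equation}
\rho\mapsto(\id\otimes\Lambda_{\rho_{B_1}}\otimes\cdots\otimes\Lambda_{\rho_{B_n}})(\rho).
\label{product}
\end{equation}

\pf Let $\psi$ be the canonical purification of $\sigma$, with a spectator of dimension $\operatorname{rank}\sigma$. The operator $J=\psi_R^{-1/2}F_R(\psi)\psi_R^{-1/2}$ is positive, and $\Tr_{B'}J=I$ by (A3). It is therefore the Choi operator of a channel $\Lambda_\sigma$, the unique one with $F_R(\psi)=(\id\otimes\Lambda_\sigma)(\psi)$.

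Every extension $\rho$ of $\sigma$ is obtained from $\psi$ by a channel on the spectator. Perform that channel at spacelike separation from the box. Counting it as part of the preparation gives the output $F_R(\rho)$, by (A2). Counting it as part of the measurement gives $(\id\otimes\Lambda_\sigma)(\rho)$. The two must agree.

For Eq.~\eqref{product}, use induction and count the first $n-1$ boxes as part of the preparation for the last. They leave its marginal unchanged.\epf

Conversely, any measurable family $\Lambda_\sigma$ defines a non-signaling theory through Kent's construction~\cite{Kent}: read out the local state and apply the corresponding channel.

Along a segment $\sigma_t=(1-t)\sigma_0+t\sigma_1$ the support is constant for $0<t<1$, and the formula for $J$ shows that $t\mapsto\Lambda_{\sigma_t}$ is measurable. We call a box \textit{robustly nonlinear} if, for some segment, this function is not almost everywhere constant. The condition holds whenever a verification in the sense of Ref.~\cite{CMP} tolerates small errors in the input states.

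\stmt{Lemma 2.} Suppose that two finite ensembles satisfy $\sum_ip_i\rho_i=\sum_jq_j\rho_j'$ and $\sum_ip_i\mathcal N(\rho_i)\ne\sum_jq_j\mathcal N(\rho_j')$. If $\mathcal N$ is continuous at these states, the box is robustly nonlinear.

\pf Otherwise the bounded measurable function $\sigma\mapsto\Lambda_\sigma$, on the open convex set of full-rank states, is almost everywhere constant along every chord. By Fubini's theorem its distributional partial derivatives vanish, so it equals one channel $\Lambda$ almost everywhere. Then $\mathcal N=\Lambda$ on a dense set, and hence at every point of continuity of $\mathcal N$. This contradicts the hypothesis, because $\Lambda$ is linear.\epf

\textit{State readout.}---Consider a box circuit that acts on a system $X$ and returns it along with a classical description of a state $\hat\rho$. We call it an $(\epsilon,\delta,\gamma)$-\textit{readout} if two conditions hold for every verifying preparation of any $\rho_{RX}$. First, $D(\hat\rho,\rho_X)\le\epsilon$ except with probability $\gamma$. Second, whatever description is returned, $X$ undergoes a fixed channel $(1-\delta)\id+\delta\mathcal E$, where $\mathcal E$ is a channel. The joint state with any spectator thus moves by at most $\delta$.

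\stmt{Theorem 1.} A box admits $(\epsilon,\delta,\gamma)$-readouts for every system and all $\epsilon,\delta,\gamma\in(0,\frac12]$ if and only if it is robustly nonlinear. In that case there is a constant $\kappa>0$, depending only on the box, with the following property. For any observable $O$ with $O^2=I$, a circuit with
\begin{equation}
n=\left\lceil\frac{\ln(2/\gamma)}{\kappa^2\,\delta\,\epsilon^2}\right\rceil
\label{cost}
\end{equation}
boxes estimates $\Tr O\rho_X$ to within $\epsilon$, except with probability $\gamma$, and leaves the state $(1-\delta)\rho+\delta O\rho O$.

\smallskip\noindent\textit{Proof for the box \eqref{example}.}\ We couple $X$ weakly to one qubit and spread the value of that qubit over many probes. Similar spreading is used with timelike curves in Refs.~\cite{BWW,Yuan}. The dependence of one branch on another that we exploit is Polchinski's ``Everett phone''~\cite{Polchinski}.

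Apply the isometry $\sum_{x=0,1}K_x\otimes\ket x$, where
\begin{equation}
K_x=\frac{\sqrt{1-\delta}\,I-(-1)^x\sqrt\delta\,O}{\sqrt2}.
\end{equation}
Then $\sum_xK_x\rho K_x=(1-\delta)\rho+\delta O\rho O$, and the branch $x=1$ has weight
\begin{equation}
p=\tfrac12+\sqrt{\delta(1-\delta)}\,\Tr O\rho_X .
\label{weight}
\end{equation}
Controlled on $x$, and without measuring it, prepare purifications of $n$ probe states $\omega_{j,x}$. Ignoring the control and the purifying systems leaves, by (A1), a verifying preparation of
\begin{equation}
\sum_x K_x\rho K_x\otimes\omega_{1,x}\otimes\cdots\otimes\omega_{n,x}.
\label{branches}
\end{equation}
Send each probe through its own box, and then perform a binary test on it. We need the probes and tests to have the following property.

(P) When box $j$ applies the channel selected by the mixture $(1-p)\omega_{j,0}+p\,\omega_{j,1}$, the test clicks with the same probability on $\omega_{j,0}$ as on $\omega_{j,1}$. Averaged over any random parameters of the probe, drawn independently for each $j$, this probability is a smooth function $g(p)$ with $|g'|\ge\kappa$ on $[0,1]$.

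For the box \eqref{example}, take qubits with $\bra1\omega_{j,x}\ket1=(1+x)/2$ and let the output $1$ be a click. Then (P) holds with $g(p)=\frac14+\frac18(1+p)^2$ and $\kappa=\frac14$. The rest of the proof uses only (P).

By Eqs.~\eqref{product} and \eqref{branches}, the clicks are independent within each branch. By (P), their distribution is the same in both branches. They are therefore independent of $RX$, which is left in the stated state, and they form $n$ independent trials with mean $g(p)$. Hoeffding's inequality puts their frequency within $\kappa\epsilon\sqrt{\delta/2}$ of $g(p)$, except with probability $2e^{-n\kappa^2\delta\epsilon^2}\le\gamma$. Move the frequency to the nearest point of $g([0,1])$ and invert $g$. This gives $p$ to within $\epsilon\sqrt{\delta/2}$, and Eq.~\eqref{weight} gives $\Tr O\rho_X$ to within $\epsilon$.

For a full readout, choose $O_1,\dots,O_m$ with $O_i^2=I$ that span the Hermitian operators on $X$. The identity and suitable reflections $I-2\ket v\bra v$ will do. Apply the $m$ couplings in turn, each with parameter $\delta'/m$ and its own probes, and then use all the boxes in one layer. By (P), the clicks have the same distribution for every string of control values, so they are again independent of $RX$. The channel on $X$ contains the identity with weight at least $1-\delta'$. Each coupling sees a state within $\delta'$ of $\rho_X$, which biases its estimate by at most $2\delta'$. Taking $\delta'$ and the individual errors small enough, and choosing the state that best fits the estimates, gives the readout.\epf

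Property (P) for all robustly nonlinear boxes, and the converse, are proved under \textit{Generalization}. The theorem makes all such boxes universal.

\stmt{Corollary.} On verifying preparations, any robustly nonlinear box simulates any box whose maps $F'_R$ are continuous. The error can be made arbitrarily small, uniformly over inputs and spectators.

\pf Perform a readout and apply $\Lambda'_{\hat\rho}$, extended to a channel on the whole input space. By Lemma~1 it suffices to consider a purification $\psi$ of the input, with a spectator of the same dimension. If the readout succeeds, Uhlmann's theorem gives a purification $\hat\psi$ of $\hat\rho$ with $D(\psi,\hat\psi)\le\sqrt{2\epsilon}$. Hence
\[
D\big((\id\otimes\Lambda'_{\hat\rho})(\psi),F'_R(\psi)\big)\le\sqrt{2\epsilon}+D\big(F'_R(\hat\psi),F'_R(\psi)\big).
\]
This tends to zero uniformly, by compactness. Disturbance and failure add at most $\delta+\gamma$.\epf

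The dependence of Eq.~\eqref{cost} on $\delta$ and $\epsilon$ cannot be improved in general.

\stmt{Proposition.} Let a circuit of $n$ boxes \eqref{example} estimate the Pauli expectation $\Tr Z\rho$ of every qubit state to within $\epsilon\le\frac18$, with failure probability at most $\frac14$. Suppose that when it acts on half of a Bell pair $\Phi$, it leaves the pair within $\delta$ of $\Phi$. Then $n\ge1/(700\,\delta\epsilon^2)$.

\pf Fix one member of the random family, and let its output on the Bell pair have overlap $1-u$ with $\Phi$. The mean of $u$ is at most $\delta$. The emitted bits are independent of everything else. Averaged over them, the last stage is therefore a channel on the systems that bypass the boxes. Dilate this channel and retain the box inputs. The resulting pure state is within $\sqrt u$ of a product of $\Phi$ with a state of all other systems.

In particular, the spectator and the $j$th box input are within $\sqrt u$ of a state $\frac I2\otimes\chi_j$. Measuring the spectator shows that the circuit inputs $\ket0$ and $\ket1$ give states at box $j$ at distance at most $2\sqrt u$. For the inputs $\rho_\pm=(I\pm2\epsilon Z)/2$, the distance is thus at most $4\epsilon\sqrt u$, and so is the difference between the values of $h$.

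The relative entropy between bits with means $q,q'$ is at most $(q-q')^2/[q'(1-q')]$, which here is at most $256\epsilon^2u/3$. The bypassing systems differ by at most $D(\rho_+,\rho_-)=2\epsilon$. By the inequalities of Pinsker and Jensen, the final statistics for $\rho_\pm$ differ by at most $2\epsilon+\sqrt{128n\delta\epsilon^2/3}$. Successful estimation requires this to be at least $\frac12$, so $n\delta\epsilon^2\ge3/2048$.\epf

\textit{The preparation problem.}---Let a preparation of $RX$ be verifying in Bob's laboratory, with marginal $\sigma$ on $X$. Alice measures $R$ at spacelike separation from Bob's entire circuit, and we select an outcome for which $X$ has conditional state $\rho$. We say that this remote preparation has \textit{type} $(\rho,\sigma)$. A trivial measurement gives a verifying preparation, of type $(\rho,\rho)$. Every pair with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$ occurs, because $\rho$ then belongs to an ensemble for $\sigma$, and every such ensemble can be produced by measuring a purification~\cite{HJW}.

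Define the operational distance between two preparations as the supremum, over box circuits acting on one copy of $X$, of the total variation distance between their outcomes.

\stmt{Theorem 2.} For any robustly nonlinear box, the operational distance between preparations of types $(\rho,\sigma)$ and $(\rho',\sigma')$ is
\begin{equation}
\begin{cases}D(\rho,\rho')&\text{if }\sigma=\sigma',\\ 1&\text{if }\sigma\ne\sigma'.\end{cases}
\label{distance}
\end{equation}
The value $1$ can be approached with arbitrarily small disturbance.

\pf Count Alice's measurement as part of the final measurement. Every box input has a marginal determined by $\sigma$. By Lemma~1, Bob's circuit then acts as a linear instrument $\mathcal I_\sigma$ on $X$, and selecting Alice's outcome gives $\mathcal I_\sigma(\rho)$. If $\sigma=\sigma'$, contractivity bounds the distance by $D(\rho,\rho')$, and an ordinary measurement attains the bound.

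If $\sigma\ne\sigma'$, use a readout with $\epsilon<D(\sigma,\sigma')/2$. Its result is independent of $R$, and hence of Alice's outcome. It therefore identifies $\sigma$ or $\sigma'$ with error at most $\gamma$, while disturbing the system by at most $\delta$.\epf

Equation~\eqref{distance} does not depend on the box. It strengthens the splitting result of Ref.~\cite{CMP} in three ways.

First, every remote preparation with $\rho\ne\sigma$ is perfectly distinguishable from a verifying preparation of $\rho$, so none of them is verifying. This holds for all systems and states, including states on which the box itself acts trivially.

Second, the types are exactly the equivalence classes of these preparations under box circuits. The pair $(\rho,\sigma)$ is both a necessary and a sufficient representation.

Third, in dimension at least two, each $\rho$ splits into a continuum of classes. One readout identifies any $N$ of them with each error below $\frac12$. The resulting $N\times N$ table of probabilities is strictly diagonally dominant and so has rank $N$. No finite-dimensional convex state space can therefore describe even the preparations of a single pure qubit state. Infinite-dimensional state spaces were known to arise from nonlinear wave equations~\cite{HB} and from Kent's device~\cite{MGM}; here they arise from every robust nonlinearity.

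\textit{Key distribution.}---Consider any protocol with finitely many rounds and finite classical alphabets. Alice and Bob start uncorrelated and use ordinary quantum operations. Their classical messages are authenticated and form a public transcript $c$, which includes the decision to accept or abort. All their quantum messages pass through Eve. They finish with keys $k$ and $l$, both equal to a fixed symbol on abort, and with private classical data $a$ and $b$.

Let $\ecor$ be the supremum of $\Pr[k\ne l]$ over ordinary quantum attacks. The \textit{secrecy error} of an attack is the trace distance between the actual state of $k$ and Eve's systems, including $c$, and the ideal state in which an accepted key is replaced by an independent uniform one.

Eve uses her boxes after the protocol, in the causal future of both laboratories. We say that the preparation rule \textit{exposes} $r=(a,b,c)$ if, whenever she uses a box, the preparation of the keys and her systems is verifying once we condition on $r$ and on her own earlier outcomes. Thus $r$ labels a proper mixture, and the remaining randomness of Alice and Bob is improper. The rule determines which of their data belong to $a$ and $b$. Eve is not told these data.

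Let $\Delta_{\rm box}$ be the supremum of the secrecy error over such attacks. Let $\Delta_{\rm pub}$ be the supremum over ordinary quantum attacks when $a$ and $b$ are published at the end.

\stmt{Theorem 3.} For any robustly nonlinear box and any rule that exposes $(a,b,c)$,
\begin{equation}
\Delta_{\rm pub}-2\ecor\le\Delta_{\rm box}\le\Delta_{\rm pub}.
\label{security}
\end{equation}
If $k$ is a function of $(a,c)$, then for every $\zeta>0$ there is an attack that changes the honest statistics by at most $\zeta$ and lets Eve guess $l$ with probability at least $\Pr_{\rm honest}[k=l]-\zeta$.

\pf An ordinary eavesdropper who is told $r$ can compute the marginal entering each box and apply the channel of Lemma~1 herself. She can then discard $a$ and $b$, which cannot increase the secrecy error. This proves the upper bound.

For the lower bound, Eve cannot simply recover $a$ and $b$, since parts of them may never affect a message. We show that she can produce substitutes that serve equally well.

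Fix $c$ and suppress it in the notation. Consider the \textit{isolating} attack, in which Eve stores every outgoing quantum message and supplies half of a maximally entangled pair in place of every incoming one. Given $c$, the laboratories have no other link. Her unnormalized state for the outcomes $(a,k,b,l)$ is therefore a product $\sA_{a,k}\otimes\sB_{b,l}$ of positive operators. Up to constants, these are the Choi operators of the two parties' sequences of operations. The output of a quantum network is linear in the Choi operator of each component~\cite{GW,CDP}. Under any other ordinary attack, Eve's unnormalized state is thus
\begin{equation}
\mathcal L(\sA_{a,k}\otimes\sB_{b,l}),
\end{equation}
where the linear map $\mathcal L$ depends only on the attack and on $c$.

Put $\sA_a=\sum_k\sA_{a,k}$, and drop values with $\sA_a=0$, which never occur. Write $a\sim a'$ if $\sA_a$ and $\sA_{a'}$ are proportional, and let $\pi(a)=\Tr\sA_a/\sum_{a'\sim a}\Tr\sA_{a'}$. With the same definitions for Bob,
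\begin{equation}
\pi(a^*)\sum_{a\sim a^*}\sA_a=\sA_{a^*},\qquad
\pi(b^*)\sum_{b\sim b^*}\sB_b=\sB_{b^*}.
\label{classes}
\end{equation}

Take any ordinary attack $\mathcal L$, purified so that it consists of isometries controlled by the transcript. Eve prepares a qubit in $\sqrt{1-\eta}\ket0+\sqrt\eta\ket1$. Controlled on it, she runs this attack in branch $0$ and the isolating attack in branch $1$. Conditional on $r$, the block of her final state in branch $1$ is a nonzero multiple of $\sA_a\otimes\sB_b$. That state therefore determines the classes of $a$ and $b$.

There are finitely many such conditional states, and their preparations are verifying. A sufficiently precise readout identifies which state she holds, except with probability $\gamma$. She then draws $a^*$ and $b^*$ independently from the two classes, with probabilities $\pi$, and measures her control qubit. It gives $0$ except with probability at most $\eta+\delta$. As $\eta,\delta,\gamma\to0$, with the precision chosen after $\eta$, the joint state converges to the one with blocks
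\begin{equation}
\pi(a^*)\pi(b^*)\,\mathcal L(\sA_{a,k}\otimes\sB_{b,l}),\quad a^*\sim a,\ b^*\sim b.
\label{joint}
\end{equation}

Let $[\,\cdots]$ denote the marginal of this state on the listed variables, the transcript, and the quantum output of $\mathcal L$. Sum Eq.~\eqref{joint} over $a^*,b,l$ and use Eq.~\eqref{classes}. The result is $\mathcal L(\sA_{a,k}\otimes\sB_{b^*})$, so
\begin{equation}
[a,b^*,k]=[a,b,k].
\label{swapb}
\end{equation}
Next put $\tilde\sB_{b^*,l}=\pi(b^*)\sum_{b\sim b^*}\sB_{b,l}$. Summing over $a^*,b,k$ gives $\mathcal L(\sA_a\otimes\tilde\sB_{b^*,l})$, while summing over $a,b,k$ gives $\mathcal L(\sA_{a^*}\otimes\tilde\sB_{b^*,l})$. Hence
\begin{equation}
[a^*,b^*,l]=[a,b^*,l].
\label{swapa}
\end{equation}
Replacing $k$ by $l$ changes a marginal by at most $\ecor$ in trace distance. Writing $\approx$ for such a step,
\[
[a,b,k]=[a,b^*,k]\approx[a,b^*,l]=[a^*,b^*,l]\approx[a^*,b^*,k].
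\]
The two ends are within $2\ecor$. They are exactly equal once the key is traced out, so they have the same ideal state. Eve holds $a^*$ and $b^*$, and the triangle inequality gives the lower bound.

For the last claim, let $\mathcal L$ be the honest channel and let Eve guess $k(a^*,c)$. By Eq.~\eqref{swapa}, this guess agrees with $l$ exactly as often as $k$ does in the limiting state. The isolating branch changes the statistics of Alice and Bob by at most $\eta$.\epf

\textit{Discussion.}---Since $\ecor$ is negligible in a useful protocol, Eq.~\eqref{security} says that security is decided by the preparation rule. The form and strength of the nonlinearity do not enter. We can now revisit the rules compared in Ref.~\cite{CMP}.

Bennett \textit{et al.}~\cite{BLSS} treat random choices as improper mixtures, so that nothing private is exposed. The proof of the upper bound then applies whenever the boxes are used: each one is a channel that Eve could have applied herself. Ordinary security proofs survive, in agreement with those authors.

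Kent's rule~\cite{Kent} exposes all collapse outcomes in the past light cone. If these outcomes fix Alice's key, Theorem~3 breaks every protocol of the form above. This includes entanglement-based and device-independent protocols run with honest devices, and protocols that distill entanglement before any key exists. Reading the state of a signal in transit, as in Ref.~\cite{BHW}, does not reveal the key in such protocols. Barrett, Hardy, and Kent~\cite{BHK} remarked, citing Ref.~\cite{Kent}, that there are consistent theories in which laboratory data reach Eve at light speed and key distribution is impossible. Their security proof against non-signaling adversaries excludes such theories by assumption. Theorem~3 shows that, under the light-cone rule, every robust nonlinearity has this effect, although only the protocol's own messages leave the laboratories.

An intermediate rule, suggested by the model of Ralph and Myers~\cite{RM}, exposes the experimenters' settings and the transcript but not their unannounced measurement outcomes. It separates two protocols that are equivalent in linear theory. Prepare-and-measure BB84 is broken, because Alice's key is a function of her settings and the transcript. The entanglement-based version~\cite{BBM} keeps its security against later use of the boxes, because its settings are announced anyway.

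These conclusions have limits. Assumption (A1) idealizes coherent control, and a collapse model would bound the size of the circuits that satisfy it. The attack in Theorem~3 is not claimed to be efficient, and the Proposition concerns a single layer of boxes. Pienaar~\cite{Pienaar} has considered boxes that act trivially on all but exceptional states, and rules under which an extra unitary switches the nonlinearity off. Robustness and (A1) exclude such theories.

\textit{Generalization.}---We now complete the proof of Theorem~1. No continuity of the box is assumed.

Let $\sigma_t$ be a segment on which the box is robustly nonlinear, with common support $S$ for $0<t<1$. A channel on $S$ is determined by finitely many input states and output effects. Hence there are a state $\tau$ on $S$ and an effect $M$ on $B'$ for which
\begin{equation}
f(t)=\Tr[M\Lambda_{\sigma_t}(\tau)]
\end{equation}
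is not almost everywhere constant. Its distributional derivative is then nonzero. Every test function is a difference of nonnegative ones, so there is a smooth probability density $\mu$, compactly supported in $(0,1)$, with $\int f\mu'\ne0$. The function
\begin{equation}
G(v)=\int f(s+v)\mu(s)\,ds=\int f(s)\mu(s-v)\,ds
\end{equation}
is smooth near zero, and $G'(0)\ne0$. Choose $\lambda>0$ so that $G'$ has no zero on $[0,\lambda]$ and the compact set $T=\operatorname{supp}\mu+[0,\lambda]$ lies in $(0,1)$. Choose $w>0$ so that $\sigma_t\ge w\tau$ for all $t\in T$.

For $t\in T$, define a state of a flag qubit and $B$ by
\begin{equation}
\omega(t)=w\ket1\bra1\otimes\tau+\ket0\bra0\otimes(\sigma_t-w\tau).
\end{equation}
Its marginal on $B$ is $\sigma_t$, but its flagged part does not depend on $t$. Draw $s_1,\dots,s_n$ independently from $\mu$, set $\omega_{j,x}=\omega(s_j+\lambda x)$, and send only $B$ into the box. Declare a click when the flag is $1$ and the effect $M$ occurs.

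The marginal entering box $j$ is
\[
(1-p)\sigma_{s_j}+p\,\sigma_{s_j+\lambda}=\sigma_{s_j+\lambda p}.
\]
In either branch the click probability is therefore $wf(s_j+\lambda p)$. Its average is $g(p)=wG(\lambda p)$. This establishes (P) with
\begin{equation}
\kappa=w\lambda\min_{[0,\lambda]}|G'|>0 .
\end{equation}

Conversely, suppose that the box is not robustly nonlinear. Fix a circuit and give it a verifying preparation of $(1-t)\ket0\bra0+t\ket1\bra1$. As $t$ varies, each box input moves along a segment, so each box applies one fixed channel for almost every $t$. The estimate $\hat t$ then has distribution $(1-t)Q_0+tQ_1$ for almost every $t$, with fixed probability measures $Q_0$ and $Q_1$. By Fubini's theorem,
\[
\int_0^1\!\Pr\nolimits_t\big[|\hat t-t|\le\epsilon\big]\,dt\le\sum_{i=0,1}\int_0^1\! Q_i\big(|\hat t-t|\le\epsilon\big)\,dt\le4\epsilon .
\]
The bound survives averaging over circuits. No readout with $1-\gamma>4\epsilon$ exists, even if it may destroy the system.\epf

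\textit{Conclusion.}---Under assumptions (A1)--(A3), a robustly nonlinear box provides state readout with arbitrarily small disturbance and simulates every continuous box. A weaker nonlinearity only raises the number of boxes required. The split found in Ref.~\cite{CMP} is then as large as possible, and the classes of remote preparations are labeled by pairs of density matrices. Our results do not select a preparation rule. They do determine what a rule implies for key distribution: against an eavesdropper who later acquires the boxes, exposed data are as good as public.

\end{document}
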